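# Hard Lefschetz for pseudo-effective line bundles from Hörmander's estimate on a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Demailly–Peternell–Schneider hard Lefschetz theorem with multiplier ideals. Earlier proofs use Hörmander's estimate on small balls to represent cohomology classes by $L^2$ forms, and then regularize the metric in order to apply a Bochner formula. We show that this second stage is unnecessary. For the representative of least norm, Hörmander's estimate with Gaussian weights is asymptotically an equality, and this forces the required holomorphy. The metric is never regularized or differentiated.

## 1. Introduction

Let $(X,\omega)$ be a compact Kähler manifold of dimension $n$. Let $L$ be a holomorphic line bundle with a singular Hermitian metric $h$ of semipositive curvature. Thus $h=e^{-\varphi}$ locally, with $\varphi\in L^1_{\rm loc}$ plurisubharmonic. The multiplier ideal $\mathcal I(h)$ consists of the holomorphic germs $f$ such that $|f|^2e^{-\varphi}$ is locally integrable. No assumption is made on the singularities of $h$.

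**Theorem 1** (Demailly–Peternell–Schneider [DPS, Theorem 2.1.1]). *For every $q\ge 0$, the map*
$$
H^0\big(X,\Omega_X^{n-q}\otimes L\otimes\mathcal I(h)\big)\longrightarrow H^q\big(X,\Omega_X^n\otimes L\otimes\mathcal I(h)\big),\qquad v\longmapsto[\omega^q\wedge v],
$$
*is surjective.*

### Previous proofs

For smooth $h$ the theorem is due to Enoki [E] and Mourougane [Mo], and for nef $L$ to Takegoshi [T]. I know of two routes to the general case. Both start from the $L^2$ description of cohomology recalled in §2.

1. **Equisingular approximation.** The proof in [DPS] approximates $h$ by metrics that are smooth off analytic sets and have the same multiplier ideal. Their construction uses the Ohsawa–Takegoshi theorem and a gluing of Bergman kernels. One then puts complete Kähler metrics on the complements, applies a Bochner formula to a two-parameter family of harmonic forms, and takes two weak limits.

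   Wu [Wu] used this method to show that the preimages can be chosen parallel, and Watanabe [Wa] extended it to logarithmic forms. Matsumura [Ma] proved a refinement for harmonic forms when $h$ is smooth on a Zariski open set.

2. **Local smoothing.** In work on the growth of cohomology, Chen, Shao, Wang and Zhou [CSWZ, Proposition 3.1] recently proved a Siu-type inequality for forms that are harmonic with respect to $h$ itself. When their auxiliary bundle is trivial, their constant can be taken to be zero, and Theorem 1 follows. This is the simplest earlier route that I know.

   It smooths the weight locally and approximates a form, its $\bar\partial$ and its $\bar\partial^*$ simultaneously in the varying weighted spaces. It then applies Siu's $\partial\bar\partial$-Bochner formula to the approximants and passes to a weak limit.

### What is new

The proof below uses **no analytic theorem beyond those already needed for the $L^2$ description of cohomology**. It consists of expanding one square, using Gaussians as an approximate identity, and linear algebra. There is no regularization of $h$, global or local. There are no complete metrics, Hilbert space adjoints of $\bar\partial$, Bochner formulas, density lemmas or weak compactness arguments.

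Hörmander's theorem is itself proved with such tools, of course. But both routes above already invoke it, and then develop those tools again for a further purpose. The new observation is that its textbook statement on a ball, with the usual constant, is enough.

Because nothing else about $h$ is used, the proof also applies to vector bundles whose singular metrics are Nakano semipositive only in the sense of $L^2$ estimates, with no smooth approximation assumed (Theorem 2). To my knowledge this extension is new as well.

Two ideas have antecedents. The distribution $S$ below is, up to normalization, the one in Siu's $\partial\bar\partial$-Bochner method [S], as used in [B2] and [CSWZ]. Testing Hörmander's estimate against concentrating weights is the idea behind the converses to Hörmander's theorem in [B1] and [DNWZ].

## 2. Standard facts

The cases $q=0$ and $q>n$ are trivial, so let $1\le q\le n$.

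Pointwise norms and inner products are taken with respect to $\omega$ and $h$, so **the factor $e^{-\varphi}$ is always included in $|\cdot|^2$**. At a point where $\omega=i\sum dz_j\wedge d\bar z_j$, the forms $dz_I\wedge d\bar z_J$ are orthonormal. Integrals are against $\omega^n/n!$ unless another measure is shown.

Since $\varphi$ is locally bounded above, $L^2(h)$ embeds continuously in the ordinary $L^2_{\rm loc}$. We take $\bar\partial$ in the sense of distributions.

We quote two classical results.

**(H) Hörmander's estimate** ([H]; in this form [D1], [D2, Corollary 5.3]). *Let $U\Subset X$ be a coordinate ball, let $\rho$ be a smooth real function near $\overline U$ with $i\partial\bar\partial\rho=\omega$, and let $k>0$ and $q\geq 1$. For every $\bar\partial$-closed $L$-valued $(n,q)$-form $f\in L^2(U,h)$, there is an $L$-valued $(n,q-1)$-form $w$ on $U$ with*
$$
\bar\partial w=f,\qquad \int_U|w|^2e^{-k\rho}\le\frac1{qk}\int_U|f|^2e^{-k\rho}.
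$$

This is the usual estimate for the metric $he^{-k\rho}$, whose curvature is at least $k\omega$.

**(F) Finiteness.** *The sheaf $\mathcal I(h)$ is coherent* (Nadel [N]). *Hence the groups $H^q(X,\Omega^n_X\otimes L\otimes\mathcal I(h))$ are finite dimensional* (Cartan–Serre [CS]).

### The representative of least norm

Consider the sheaves of $L$-valued $(n,\bullet)$-forms $f$ for which $|f|^2$ and $|\bar\partial f|^2$ are locally integrable. They are fine, and by (H) they resolve $\Omega_X^n\otimes L\otimes\mathcal I(h)$. Their spaces $D^\bullet$ of global sections are Hilbert spaces for the graph norm. With $Z^q=D^q\cap\ker\bar\partial$, we have
$$
H^q\big(X,\Omega^n_X\otimes L\otimes\mathcal I(h)\big)=Z^q/\bar\partial D^{q-1}.
$$
This identification defines the class $[\omega^q\wedge v]$ in Theorem 1.

By (F), the bounded operator $\bar\partial:D^{q-1}\to Z^q$ has range of finite codimension, so its range is closed by the open mapping theorem. Every class therefore has a representative $u\in Z^q$ of least norm, characterized by
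$$
\int_X\langle\bar\partial g,u\rangle=0\qquad\text{for all }g\in D^{q-1}.\tag{1}
$$

### Linear algebra

For $0\le p\le n$, wedging with $\omega^p$ is pointwise an isomorphism from forms of degree $n-p$ to forms of degree $n+p$. In particular,
$$
u=\omega^q\wedge v
$$
for a unique measurable $L$-valued $(n-q,0)$-form $v$, and $|u|=q!\,|v|$.

For a $(1,0)$-form $\alpha$, let $\iota_\alpha$ be the pointwise adjoint of $\bar\alpha\wedge\cdot\,$. At a point where $\omega=i\sum dz_j\wedge d\bar z_j$ and $\alpha=\sum\alpha_jdz_j$, it is contraction with $\sum\alpha_j\,\partial/\partial\bar z_j$. Thus $\iota_\alpha\omega=-i\alpha$ and $\iota_\alpha v=0$, so
$$
\iota_\alpha u=-iq\,\alpha\wedge\omega^{q-1}\wedge v.\tag{2}
$$
At such a point we also have $\sum_j|\iota_{dz_j}u|^2=q|u|^2$, since each monomial of $u$ contains exactly $q$ of the $d\bar z_j$.

Define, at almost every point, a linear functional $T$ on $(1,1)$-forms by $T(i\alpha\wedge\bar\beta)=\langle\iota_\alpha u,\iota_\beta u\rangle$. It is real on real forms, its norm is bounded by a constant times $|u|^2$, and
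$$
T(i\alpha\wedge\bar\alpha)=|\iota_\alpha u|^2,\qquad T(\omega)=q|u|^2.\tag{3}
$$

## 3. Proof of Theorem 1

Fix a class, and let $u=\omega^q\wedge v$ be its representative of least norm. It suffices to prove that $\bar\partial v=0$. Then $v$ is holomorphic with $|v|^2$ integrable, so it is a section of $\Omega_X^{n-q}\otimes L\otimes\mathcal I(h)$ that maps to the given class.

Define a distribution on $X$ by
$$
S(\chi)=\int_XT(i\partial\bar\partial\chi),\qquad\chi\in C^\infty(X,\mathbb R).
$$
It is continuous for the $C^2$ norm because $|u|^2$ is integrable. Clearly $S(1)=0$.

**Local setting.** Around any given point of $X$, choose centered coordinates $z$ and a potential $\phi$ of $\omega$ with $\phi=|z|^2+O(|z|^3)$. Consider the balls
$$
B=\{|z|<r\},\qquad V=\{|z|<2r\},\qquad U=\{|z|<3r\},
$$
where $r$ is so small that the real Hessian of $\phi$ is at least the identity near $\overline U$. Fix a real function $\tau\in C_c^\infty(U)$ equal to $1$ on $V$.

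For $a\in B$, put
$$
\rho_a(z)=\phi(z)-\phi(a)-d\phi_a(z-a).
$$
Real affine functions are pluriharmonic, so $i\partial\bar\partial\rho_a=\omega$. Taylor's formula with integral remainder gives
$$
\rho_a(z)=Q_{z,a}(z-a),
$$
where $Q_{z,a}$ is a real quadratic form that depends smoothly on $(z,a)\in\overline U\times\overline U$ and satisfies $Q_{z,a}(b)\ge|b|^2/2$. In particular,
$$
\rho_a\ge c:=r^2/2\quad\text{on }U\setminus V.
$$

### Step 1. Expanding a square

*There is a constant $C$ with the following property. For all $a\in B$ and $k\ge1$, the equation $\bar\partial w=qu$ has a solution $w=w_{k,a}$ on $U$ such that*
$$
k^2\int_V\big|w_{k,a}-\iota_{\partial\rho_a}u\big|^2e^{-k\rho_a}\ \le\ S(\tau e^{-k\rho_a})+Ck^2e^{-ck}.\tag{4}
$$

Write $\rho=\rho_a$. By (H), there is a solution of $\bar\partial w=qu$ with
$$
\int_U|kw|^2e^{-k\rho}\le qk\int_U|u|^2e^{-k\rho}.
$$
Put $\chi=\tau e^{-k\rho}$ and $\xi=e^{k\rho}\iota_{\partial\chi}u$. The form $\chi w$, extended by zero, belongs to $D^{q-1}$, and $\bar\partial(\chi w)=\bar\partial\chi\wedge w+q\chi u$. So (1) gives
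$$
\int_U\langle w,\xi\rangle e^{-k\rho}=-q\int_U\tau|u|^2e^{-k\rho}.
$$
Expanding the square, we obtain
$$
\int_U|kw+\xi|^2e^{-k\rho}\le\int_U\Big(|\xi|^2+qk(1-2\tau)|u|^2\Big)e^{-k\rho}.\tag{5}
$$

On $V$ we have $\tau=1$ and $\xi=-k\,\iota_{\partial\rho}u$. So the left side of (5) is at least the left side of (4). Also, on $V$,
$$
i\partial\bar\partial\chi=\big(k^2\,i\partial\rho\wedge\bar\partial\rho-k\omega\big)e^{-k\rho}.
$$
By (3), the integrand on the right of (5) is therefore *equal* to $T(i\partial\bar\partial\chi)$ on $V$.

On $U\setminus V$, both this integrand and $T(i\partial\bar\partial\chi)$ are $O(k^2e^{-ck})\,|u|^2$. The bound is uniform in $a$, because the $\rho_a$ are bounded in $C^2(\overline U)$. This proves (4).

### Step 2. The distribution $S$ is zero

The left side of (4) is nonnegative, so
$$
S(\tau e^{-k\rho_a})\ge-Ck^2e^{-ck}\qquad(a\in B,\ k\ge1).\tag{6}
$$
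We average this inequality over $a$. Let $0\le\theta\in C_c^\infty(B)$, and let $\lambda$ be Lebesgue measure. The substitution $a=z+b/\sqrt k$ gives
$$
F_k(z):=k^n\int_B\theta(a)e^{-k\rho_a(z)}\,d\lambda(a)
=\int_{\mathbb C^n}\theta\big(z+b/\sqrt k\big)\exp\big(-Q_{z,\,z+b/\sqrt k}(b)\big)\,d\lambda(b),
$$
where the last integrand is read as zero if $z+b/\sqrt k\notin B$.

For fixed $b$, this integrand converges in $C^2(\overline U)$ to $\theta(z)e^{-Q_{z,z}(b)}$ as $k\to\infty$. Its $C^2$ norm is bounded by a constant times $(1+|b|^4)e^{-|b|^2/2}$, uniformly in $k$. By dominated convergence,
$$
F_k\to J\theta\quad\text{in }C^2(\overline U),\qquad\text{where}\quad J(z)=\int_{\mathbb C^n}e^{-Q_{z,z}(b)}\,d\lambda(b).
$$
Fubini's theorem and (6) give
$$
S(\tau F_k)\ge-Ck^{n+2}e^{-ck}\int_B\theta\,d\lambda.
$$
Letting $k\to\infty$, we get $S(J\theta)\ge0$. Since $J$ is smooth, positive and independent of $\theta$, this says that $S\ge0$ on $B$.

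The balls $B$ cover $X$, so $S\ge0$ on $X$ by a partition of unity. Since $S(1)=0$, every smooth real $\chi$ satisfies
$$
\pm S(\chi)=S\big(\max|\chi|\pm\chi\big)\ge0.
$$
Hence $S=0$.

### Step 3. The form $v$ is holomorphic

Choose a ball $W\subset B$ centered at $0$ such that $\rho_a(z)\le c/2$ for all $a,z\in W$. Since $S=0$, inequality (4) now gives
$$
\int_W\big|w_{k,a}-\iota_{\partial\rho_a}u\big|^2\le Ce^{-ck/2}\longrightarrow0\qquad(a\in W).
$$
As $\bar\partial w_{k,a}=qu$ for every $k$, it follows that
$$
\bar\partial\big(\iota_{\partial\rho_a}u\big)=qu\quad\text{on }W,\ \text{for every }a\in W.\tag{7}
$$

Subtracting (7) for $a$ from (7) for $0$, we get $\bar\partial(\iota_\alpha u)=0$ on $W$ for each of the constant-coefficient forms
$$
\alpha=\partial\rho_0-\partial\rho_a=\sum_j\frac{\partial\phi}{\partial z_j}(a)\,dz_j=\sum_j\big(\bar a_j+O(|a|^2)\big)\,dz_j .
$$
As $a$ ranges over $W$, these span all constant $(1,0)$-forms. By (2) and $d\omega=0$, we conclude that
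$$
dz_j\wedge\omega^{q-1}\wedge\bar\partial v=0\quad\text{on }W,\qquad j=1,\dots,n.
$$

A current of type $(n-1,q)$ whose product with every $dz_j$ vanishes is zero. Hence $\omega^{q-1}\wedge\bar\partial v=0$. Finally, $\bar\partial v$ has degree $n-(q-1)$, and in this degree wedging with $\omega^{q-1}$ is an isomorphism of smooth bundles. So $\bar\partial v=0$ on $W$.

The center of $W$ was an arbitrary point of $X$, and the theorem is proved. ∎

## 4. Vector bundles

The metric $h$ entered the proof only through its local lower bound and the statements (H) and (F). This gives the following extension.

**Theorem 2.** *Let $E$ be a holomorphic vector bundle on a compact Kähler manifold $(X,\omega)$ of dimension $n$. Let $h$ be a measurable Hermitian metric on $E$, finite almost everywhere and bounded below by a smooth Hermitian metric. Assume that:*

* *the sheaf $\mathcal E(h)$ of holomorphic sections $s$ with $|s|_h^2$ locally integrable is coherent;*
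* *every point has a neighborhood in which statement (H) holds for $E$-valued forms on all coordinate balls.*

*Then, for every $q\ge0$, wedging with $\omega^q$ induces a surjection*
$$
H^0\big(X,\Omega_X^{n-q}\otimes\mathcal E(h)\big)\longrightarrow H^q\big(X,\Omega^n_X\otimes\mathcal E(h)\big).
$$

*Proof.* The lower bound on $h$ gives the continuous embedding of $L^2(h)$ in $L^2_{\rm loc}$. The two assumptions give the $L^2$ resolution and the finite dimensionality, and hence a representative $u$ satisfying (1).

The operators $\iota_\alpha$ act only on the form part, so (2) and (3) are unchanged, and $T$ and $S$ are still scalar valued. Steps 1–3 apply word for word, with $U$ chosen small enough for (H) to hold. They show that $v$ is holomorphic. Since $|v|^2$ is integrable, its local coefficients are sections of $\mathcal E(h)$. ∎

These hypotheses hold for the Nakano semipositive singular metrics of Inayama [I], whose definition builds on [DNWZ]. Such metrics are Griffiths semipositive, which gives the lower bound. Statement (H) is a special case of their defining estimate, and the coherence of $\mathcal E(h)$ is proved in [I].
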